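\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nospace]{cite}
\theoremstyle{definition}

\def\F{\mathbb{F}}
\def\Ex{\mathbb{E}}
\def\rank{\mathsf{rank\,}}
\def\dim{\mathsf{dim\,}}
\def\tr{\mathsf{tr}}
\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\T{^{\rm T}}
\def\opt{\Theta^{\circ}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Optimal Tradeoff between Security and Error Correction in Universal Secure Network Coding, and the Insufficiency of Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kurihara et al.\ expressed the security and the error correction capability of universal secure network coding by parameters of a pair of linear codes, in order to treat packets whose length $m$ is smaller than their number $n$. This paper determines how good such a scheme can be. Suppose that $\mu$ links are tapped and that $t$ errors and $\rho$ erasures must always be corrected, and put $\delta=2t+\rho$. For $q>n$, we prove that no $\F_{q^m}$-linear scheme hides more than $\max\{0,n-\mu-\delta n/m\}$ packets. The bound is attained when $m$ divides $n$, and it comes from a new inequality between the relative generalized rank weights of a pair of codes and those of the dual pair. We then show that linear codes are not optimal. For $m\le n-\mu$, the limit over all schemes is $(n-\mu)(1-\delta/m)$. An explicit, efficiently decodable scheme attains it within $2/(q-1)$ packets if $\mu\le n/2$, and it is attained asymptotically for all $\mu$. There are parameters for which every linear scheme reveals the whole message while a nonlinear one hides a constant fraction of the packets. The optimum under perfect secrecy is also determined exactly.
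\end{abstract}

\section{Introduction}\label{sect:intro}
In \textit{secure network coding} \cite{Cai2011}, a source sends $n$ packets, each consisting of $m$ symbols of $\F_q$, through a network whose nodes form linear combinations of packets. A wiretapper reads $\mu$ links. In addition, $t$ erroneous packets may be injected, and the transfer matrix to a sink may have rank deficiency $\rho$. A coding scheme at the source is \textit{universal} if its guarantees hold for every network code. Throughout, we write
\[
\delta\triangleq 2t+\rho,\qquad w\triangleq n-\mu .
\]

Silva and Kschischang \cite{Silva2011} used maximum rank distance (MRD) codes to send $w-\delta$ packets with perfect secrecy and no decoding error. Their scheme needs $m\ge n$, and they showed that this condition is necessary for that performance. However, the packet length is limited by the network and by the cost of arithmetic in $\F_{q^m}$, whereas $n$ grows with the throughput.

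For this reason, Kurihara et al.\ \cite{Kurihara2012,Kurihara2015} studied schemes built from arbitrary $\F_{q^m}$-linear codes $\C_2\subsetneq\C_1$, for any $m$. They measured security by the \textit{universal equivocation} $\Theta_\mu$, the uncertainty about the message left to the best wiretapper. They expressed $\Theta_\mu$ by the relative dimension/intersection profile (RDIP) and the error correction capability by the relative generalized rank weight (RGRW). Mart\'inez-Pe\~nas and Matsumoto \cite{MM2018} extended the theory to $\F_q$-linear codes and found optimal linear schemes for noiseless networks. They listed optimal schemes for noisy networks, for all $m$ and $n$, as an open problem. More recent work describes the leakage of a given linear scheme by $q$-polymatroids \cite{Byrne2026}, and studies the weights and the existence of single codes with $m<n$ \cite{MNT2022,GN2026}. These results evaluate or construct particular schemes. They do not say how large $\Theta_\mu$ can be when $m<n$ and errors must be corrected.

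The aim of this paper is to find that limit. When $m\le w$, the answer depends on the class of schemes. Measured in packets, and with negative values read as zero, it is
\begin{align}
&n-\mu n/m-\delta n/m &&\text{with perfect secrecy},\label{eq:i1}\\
&n-\mu-\delta n/m &&\text{for linear schemes},\label{eq:i2}\\
&n-\mu-\delta(n-\mu)/m &&\text{for all schemes}.\label{eq:i3}
\end{align}
The value (\ref{eq:i1}) is exact for every $q$, even among nonlinear schemes, and it is attained by a linear scheme. This answers the question of \cite{MM2018}. The main results are (\ref{eq:i2}) and (\ref{eq:i3}). Together they show that linear codes lose up to $\delta\mu/m$ packets, which can be everything. Linear coding is known to be insufficient for networks with several sources \cite{DFZ2005}. Here it is insufficient for a single source, and only the outer code needs to be nonlinear.

The bound (\ref{eq:i2}) does not follow from the Singleton bound. The subcode $\C_2$ may contain words of low rank, so $\C_1$ may be far larger than an MRD code, and the wiretapper must then adapt its links to $\C_2$. We find such links by applying a lemma of Flanders \cite{Flanders1962} twice, once on each side of the matrices. The upper bound in (\ref{eq:i3}) uses the conditioning argument of \cite{Silva2011}. To attain it, we let the message select the subspace in which the random mask lies. This uses the lifted MRD codes of \cite{SKK2008}, with the roles of packets and time slots exchanged.

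Two gaps remain. First, we prove (\ref{eq:i2}) for $q>n$. It holds for all $\F_{q^m}$-linear schemes, but for schemes that are only $\F_q$-linear we prove it when $2\delta n\le mw$ and give weaker bounds otherwise. Second, for $\mu>\max\{m,n/2\}$ we attain (\ref{eq:i3}) only up to an additive term, which tends to $\binom{\delta+2}{2}$ symbols as $q$ grows.

Section~\ref{sect:prelim} fixes the notation and the network model. Section~\ref{sect:defs} defines security and error correction for general schemes. Section~\ref{sect:pairs} proves the new inequality for pairs of codes, and Section~\ref{sect:linear} derives (\ref{eq:i2}) from it. Section~\ref{sect:general} proves (\ref{eq:i3}) and (\ref{eq:i1}), and compares the limits in Examples~\ref{ex:large} and~\ref{ex:binary}.

\section{Preliminary}\label{sect:prelim}
\subsection{Basic Notations}
Entropies are taken to the base $q^m$, so their unit is one packet. Dimensions and ranks are over $\F_q$. We write $[x]^+=\max\{x,0\}$.

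Let $E=\F_q^{m\times1}$ and $U=\F_q^{1\times n}$. We identify $\F_q^{m\times n}$ with $E\otimes U$. For subspaces $\Lambda\subseteq E$ and $W\subseteq U$, the space $\Lambda\otimes W$ consists of the matrices whose columns lie in $\Lambda$ and whose rows lie in $W$. A fixed basis identifies $E$ with $\F_{q^m}$, and hence $E\otimes U$ with $\F_{q^m}^n$. This gives the meaning of an $\F_{q^m}$-linear code.

Put $s(a,b,d)\triangleq[ab-d\max\{a,b\}]^+$. We use two facts from \cite{Delsarte1978,Gabidulin1985}.
\begin{itemize}
\item[(F1)] A set of $a\times b$ matrices whose pairwise differences have rank greater than $d$ has at most $q^{s(a,b,d)}$ elements. Indeed, deleting $d$ rows, or $d$ columns, is injective on it.
\item[(F2)] For $0\le d\le\min\{a,b\}$ there are linear codes $\G_d(a,b)\subseteq\F_q^{a\times b}$ of dimension $s(a,b,d)$, decreasing with $d$, whose nonzero words have rank greater than $d$. The nonzero words of the dual of $\G_d(a,b)$ under $\tr(XT\T)$ have rank greater than $\min\{a,b\}-d$. The code $\G_d(m,m)$ is $\F_{q^m}$-linear.
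\end{itemize}
The statement about the dual has the following consequence.
\begin{itemize}
\item[(F3)] Let $X$ be uniform on $\G_d(a,b)$, and let $B\in\F_q^{j\times b}$ have rank $j\le\min\{a,b\}-d$. Then $XB\T$ is uniform on $\F_q^{a\times j}$.
\end{itemize}
This is because every nonzero linear form in $XB\T$ equals $\tr(XT\T)$ for some $T\ne0$ of rank at most $j$.

\subsection{Linear Network Coding}
We use the coherent model of \cite{Silva2011,Kurihara2012}. The source sends the $n$ columns of $X\in\F_q^{m\times n}$. A sink receives
\[
Y=XA\T+Z,\qquad \rank A\ge n-\rho,\quad \rank Z\le t .
\]
It knows the transfer matrix $A$, which has $n$ columns, but not the error $Z$. The wiretapper obtains $XB\T$ for some $B\in\F_q^{\mu\times n}$. We assume $0\le\mu<n$ and $\delta\ge1$.

\section{Universal Security Performance and Error Correction Capability of General Schemes}\label{sect:defs}
\subsection{Coding Schemes}
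\begin{definition}[Scheme]
A \textit{scheme} is a pair $(S,X)$ of random variables, where the message $S$ takes finitely many values and $X\in\F_q^{m\times n}$. It is \textit{$\F_q$-linear} if there are $\F_q$-linear codes $\C_2\subsetneq\C_1\subseteq\F_q^{m\times n}$ such that $X$ is uniform on $\C_1$ and $S=X+\C_2$. It is \textit{$\F_{q^m}$-linear} if both codes are.
\end{definition}
The $\F_{q^m}$-linear schemes are the nested coset coding schemes of \cite{Kurihara2012}. The source and the sinks share no randomness.

\subsection{Definition of Universal Security Performance}
\begin{definition}[Universal Equivocation \cite{Kurihara2012}]
We put
\[
\Theta_\mu\triangleq\min_{B\in\F_q^{\mu\times n}}H(S|XB\T).
\]
The \textit{leakage} is $H(S)-\Theta_\mu$. The scheme is \textit{perfectly secret} if its leakage is zero.
\end{definition}
It suffices to consider $B$ of rank $\mu$. An upper bound on $\Theta_\mu$ also bounds the size of any message that can be sent with small leakage.

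\subsection{Definition of Universal Error Correction Capability}
\begin{definition}
A scheme is \textit{$(t,\rho)$-correcting} if, for every admissible $A$, the received matrix $Y$ determines $S$ for all possible $X$ and all admissible $Z$.
\end{definition}
The next criterion is known \cite{Silva2009,Kurihara2012}. We include the proof because we use it for nonlinear schemes.
\begin{lemma}\label{lma:distance}
A scheme is $(t,\rho)$-correcting if and only if $\rank(X-X')>\delta$ whenever $X$ and $X'$ are possible encodings of different messages.
\end{lemma}
\begin{IEEEproof}
If $XA\T+Z=X'A\T+Z'$, then $(X-X')A\T$ has rank at most $2t$, and so $\rank(X-X')\le\delta$. Conversely, if $\rank(X-X')\le\delta$, write $X-X'=Z_1-Z_2+Z_3$ with ranks at most $t$, $t$ and $\rho$. There is an admissible $A$ with $Z_3A\T=0$, and then $XA\T+Z_2A\T=X'A\T+Z_1A\T$.
\end{IEEEproof}

\section{A New Inequality for Pairs of Linear Codes}\label{sect:pairs}
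\subsection{Definition}
\begin{definition}
Let $\C_2\subseteq\C_1\subseteq E\otimes U$ be $\F_q$-linear. The pair is \textit{$\delta$-separated} if every word of $\C_1$ of rank at most $\delta$ lies in $\C_2$. For a subspace $W\subseteq U$, put
\[
\theta(W)\triangleq\dim\big(\C_1\cap(E\otimes W)\big)-\dim\big(\C_2\cap(E\otimes W)\big).
\]
\end{definition}
For $\F_{q^m}$-linear codes, the RDIP and the RGRW of \cite{Kurihara2012} are
\begin{align*}
K_{R,i}(\C_1,\C_2)&=\max\{\theta(W)/m:\dim W=i\},\\
M_{R,j}(\C_1,\C_2)&=\min\{\dim W:\theta(W)\ge mj\},
\end{align*}
and the pair is $\delta$-separated exactly when $M_{R,1}(\C_1,\C_2)>\delta$.

A $\delta$-separated pair need not have small $\C_1$. For example, take $\C_1=\G_\delta(m,m)\times\F_q^{m\times(n-m)}$ and $\C_2=\{0\}\times\F_q^{m\times(n-m)}$. Then $\C_1$ has codimension $\delta m$, although an MRD code has codimension $\delta n$.

\subsection{Subspaces Meeting a Code Least}
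The following is a form of the lemma of Flanders \cite{Flanders1962} on elements of maximum rank in a matrix space.
\begin{lemma}\label{lma:flanders}
Let $P$ and $Q$ be finite-dimensional $\F_q$-spaces with $\dim Q<q$, and let $\C\subseteq P\otimes Q$ be a subspace. Let $P_0\subseteq P$ minimize $\dim(\C\cap(P_0\otimes Q))$ among the subspaces of a given dimension $d$. Let $Q_0\subseteq Q$ be the smallest subspace with $\C\cap(P_0\otimes Q)\subseteq P_0\otimes Q_0$. Then
\[
P\otimes Q_0\subseteq\C+P_0\otimes Q .
\]
\end{lemma}
\begin{IEEEproof}
Let $v_1,\dots,v_d$ be a basis of $P_0$. The space $Q_0$ is spanned by the vectors $u_i$ that occur in words $\sum_iv_i\otimes u_i\in\C$. Fix such a word with $u_1\ne0$, and fix $v\in P$. By symmetry among the indices, it suffices to show $v\otimes u_1\in\C+P_0\otimes Q$.

For $x\in P$, let $f_x$ be the map $u\mapsto x\otimes u$ from $Q$ to the quotient of $P\otimes Q$ by $\C+\langle v_2,\dots,v_d\rangle\otimes Q$. The space $P_0$ maximizes $\dim(\C+P_0\otimes Q)$ among the subspaces of dimension at most $d$. Hence $\rank f_x$ is largest at $x=v_1$. Call this rank $r$. Since $f_{v_1}(u_1)=0$, we have $r<\dim Q$, and so $r\le q-2$.

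Suppose that $f_v(u_1)$ is not in the image of $f_{v_1}$. Choose $y_1,\dots,y_r\in Q$ whose images under $f_{v_1}$ are independent. The $r+1$ vectors
\[
f_{v_1+av}(y_1),\ \dots,\ f_{v_1+av}(y_r),\ f_v(u_1)
\]
are independent at $a=0$. Thus one of their minors of order $r+1$ is a nonzero polynomial in $a$ of degree at most $r$. It is nonzero at some $a\in\F_q\setminus\{0\}$. For this $a$ we have $f_{v_1+av}(u_1)=af_v(u_1)$, and so $\rank f_{v_1+av}>r$, a contradiction. Therefore $f_v(u_1)$ lies in the image of $f_{v_1}$, as required.
\end{IEEEproof}

\subsection{Supports That Carry Little of the Message}
\begin{theorem}\label{thm:pair}
Let $m\le n<q$ and $1\le w\le n$, and let $\C_2\subseteq\C_1$ be $\delta$-separated.
\begin{itemize}
\item[(a)] If $\C_1$ is $\F_{q^m}$-linear, then some $W$ of dimension $w$ satisfies $\theta(W)\le[mw-\delta n]^+$.
\item[(b)] In any case, some $W$ of dimension $w$ satisfies $\theta(W)\le\max\{mw/2,\ mw-\delta n\}$.
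\end{itemize}
\end{theorem}
\begin{IEEEproof}
If $\delta\ge m$, then $\C_1=\C_2$, so assume $\delta<m$. For every $\Lambda\subseteq E$ of dimension $\delta$, separation gives
\begin{equation}\label{eq:sep}
\C_1\cap(\Lambda\otimes U)=\C_2\cap(\Lambda\otimes U).
\end{equation}
Put $\mathcal{T}_\Lambda=\C_2+\Lambda\otimes U$. By (\ref{eq:sep}) we have $\C_1\cap\mathcal{T}_\Lambda=\C_2$. So for every subspace $V\subseteq E\otimes U$, the space $(\C_1\cap V)/(\C_2\cap V)$ embeds in $V/(V\cap\mathcal{T}_\Lambda)$, and
\begin{equation}\label{eq:embed}
\dim(\C_1\cap V)-\dim(\C_2\cap V)\le\dim V-\dim(V\cap\mathcal{T}_\Lambda).
\end{equation}
With $V=E\otimes W$, this gives $\theta(W)\le(m-\delta)w$ for all $W$ of dimension $w$. This proves (b) when $\delta>m/2$, so in (b) we assume $\delta\le m/2$.

We now treat both parts together. In (a), put $\gamma=0$ and call only $E$ itself \textit{large}. In (b), put $\gamma=m/2$ and call a subspace of $E$ large if its dimension exceeds $m/2$. In both cases a large subspace has dimension at least $\delta$ and codimension at most $\gamma$. We shall find $W$ with $\theta(W)\le\max\{\gamma w,\ mw-\delta n\}$.

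For a large subspace $E'$, let $\beta(E')$ be the minimum of $\dim(\C_2\cap(\Lambda\otimes U))$ over the $\delta$-dimensional subspaces $\Lambda\subseteq E'$. Fix a large $E'$ for which $\beta=\beta(E')$ is maximal, and fix $\Lambda\subseteq E'$ attaining the minimum. Apply Lemma~\ref{lma:flanders} to $\C_2\cap(E'\otimes U)$ with $P=E'$, $P_0=\Lambda$ and $Q=U$. We obtain $K\subseteq U$ such that
\begin{equation}\label{eq:first}
\C_2\cap(\Lambda\otimes U)\subseteq\Lambda\otimes K,\qquad E'\otimes K\subseteq\mathcal{T}_\Lambda .
\end{equation}
Let $\kappa=\dim K$. If $\kappa\ge w$, take any $W\subseteq K$ of dimension $w$. Then $E'\otimes W\subseteq\mathcal{T}_\Lambda$, and (\ref{eq:embed}) gives $\theta(W)\le\gamma w$.

Assume $\kappa<w$. Let $\bar\C_1$ be the image of $\C_1$ in $E\otimes(U/K)$. Choose $W\supseteq K$ of dimension $w$ that minimizes the dimension of $\bar\C_1\cap(E\otimes(W/K))$. Let $E_0\subseteq E$ be the smallest subspace such that this intersection lies in $E_0\otimes(W/K)$. Apply Lemma~\ref{lma:flanders} on the other side, with $P=U/K$ and $Q=E$. Lifting back to $E\otimes U$, we have
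\begin{align}
\C_1\cap(E\otimes W)&\subseteq E_0\otimes W+E\otimes K,\label{eq:second}\\
E_0\otimes U&\subseteq\C_1+E\otimes W.\label{eq:third}
\end{align}

Suppose first that $E_0$ is not large. Then $\dim E_0\le\gamma$. In (b) this is the definition. In (a), $E_0$ is stable under multiplication by $\F_{q^m}$, so it is $0$ or $E$. Put $V=E_0\otimes W+E\otimes K\subseteq E\otimes W$. By (\ref{eq:second}), $\theta(W)$ equals the left side of (\ref{eq:embed}). By (\ref{eq:first}), $V\cap\mathcal{T}_\Lambda$ contains $E'\otimes K$. Hence
\[
\theta(W)\le(w-\kappa)\,\dim E_0+\kappa\,(m-\dim E')\le\gamma w .
\]

Suppose next that $E_0$ is large. By the maximality of $\beta$ and by (\ref{eq:sep}), some $\delta$-dimensional $\Lambda_0\subseteq E_0$ satisfies $\dim(\C_1\cap(\Lambda_0\otimes U))\le\beta$. By (\ref{eq:third}), the image of $\Lambda_0\otimes U$ modulo $\C_1$ lies in that of $E\otimes W$. Comparing dimensions gives
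\[
\delta n-\beta\le mw-\dim\big(\C_1\cap(E\otimes W)\big).
\]
On the other hand, $K\subseteq W$ and (\ref{eq:first}) give $\dim(\C_2\cap(E\otimes W))\ge\beta$. Therefore $\theta(W)\le mw-\delta n$.
\end{IEEEproof}

The next proposition needs no assumption on $q$, and it applies where (b) is weakest.
\begin{proposition}\label{prop:allq}
If $\C_2\subseteq\C_1$ is $1$-separated and $n\ge\binom{m+1}{2}w$, then $\theta(W)=0$ for some $W$ of dimension $w$.
\end{proposition}
\begin{IEEEproof}
We use induction on $m$. For $m=1$ we have $\C_1=\C_2$. For nonzero $v\in E$, put $K_v=\{u\in U:v\otimes u\in\C_1\}$.

Suppose that some $K_v$ has codimension at most $mw$. By separation, $v\otimes K_v\subseteq\C_2$. Replace each $\C_i$ by the image of $\C_i\cap(E\otimes K_v)$ in $(E/\langle v\rangle)\otimes K_v$. This does not change $\theta(W)$ for $W\subseteq K_v$. A word of rank one in the new $\C_1$ lifts to a word of rank one in the old $\C_1$, so the new pair is $1$-separated. Since $\dim K_v\ge\binom m2w$, the induction hypothesis applies.

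Otherwise, every $K_v$ has codimension greater than $mw$. Choose $u_1,\dots,u_w$ in turn so that, for all $v\ne0$,
\[
v\otimes u_j\notin\C_1+E\otimes\langle u_1,\dots,u_{j-1}\rangle .
\]
For each $v$, the excluded vectors form a subspace of codimension greater than $mw-m(j-1)\ge m$. Fewer than $q^m$ such subspaces do not cover $U$, so the choice is possible. The $u_j$ are independent, and their span $W$ satisfies $\C_1\cap(E\otimes W)=\{0\}$.
\end{IEEEproof}

\section{Optimal Security Performance of Linear Schemes}\label{sect:linear}
By Lemma~\ref{lma:distance}, a linear scheme is $(t,\rho)$-correcting exactly when its pair is $\delta$-separated. Let $B$ have rank $\mu$, and put $W=\{u\in U:uB\T=0\}$. Given $XB\T$, the matrix $X$ is uniform on a coset of $\C_1\cap(E\otimes W)$, so $S$ is uniform on $q^{\theta(W)}$ values. Thus
\begin{equation}\label{eq:equiv}
\Theta_\mu=\min_{\dim W=w}\theta(W)/m .
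\end{equation}

\begin{theorem}\label{thm:linear}
Let $m\le n<q$, and consider $(t,\rho)$-correcting schemes.
\begin{itemize}
\item[(a)] Every $\F_{q^m}$-linear scheme satisfies
\[
\Theta_\mu\le[\,n-\mu-\delta n/m\,]^+ .
\]
If $\delta<m$ and $m$ divides $n$, one such scheme attains equality for all $\mu$.
\item[(b)] Every $\F_q$-linear scheme satisfies $\Theta_\mu\le\max\{w/2,\ w-\delta n/m\}$. If $2\delta n\le mw$, the maximum of $\Theta_\mu$ over these schemes is exactly $n-\mu-\delta n/m$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
The upper bounds follow from Theorem~\ref{thm:pair} and (\ref{eq:equiv}). Let $\C_2=\{0\}$, and let $\C_1$ have codimension $\delta n$ and minimum rank greater than $\delta$. Then $\theta(W)\ge mw-\delta n$ for all $W$ of dimension $w$. In (a), take for $\C_1$ the product of $n/m$ copies of $\G_\delta(m,m)$. In (b), take $\G_\delta(m,n)$.
\end{IEEEproof}

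The same argument attains (a) whenever an $\F_{q^m}$-linear MRD code with these parameters exists. By \cite{GN2026}, this holds for all sufficiently large $n$ with $m\mid\delta n$. For any $n\ge m>\delta$, shortening a product of $\lceil n/m\rceil$ copies of $\G_\delta(m,m)$ gives $\Theta_\mu\ge w-\delta\lceil n/m\rceil$, which is within $\delta$ packets of the bound.

We next restate (a) in terms of the RGRW. Here $\C^\perp$ denotes the dual of $\C$ in $\F_{q^m}^n$.
\begin{corollary}\label{coro:rgrw}
Let $m\le n<q$, and let $\C_2\subsetneq\C_1$ be $\F_{q^m}$-linear with $\dim(\C_1/\C_2)=ml$. For $1\le j\le l$,
\[
M_{R,j}(\C_2^\perp,\C_1^\perp)+\Big\lceil\frac nm\big(M_{R,1}(\C_1,\C_2)-1\big)\Big\rceil\le n-l+j .
\]
\end{corollary}
\begin{IEEEproof}
It is shown in \cite{Kurihara2012} that $M_{R,j}$ increases strictly with $j$ and that $\Theta_\mu=l-K_{R,\mu}(\C_2^\perp,\C_1^\perp)$. So it suffices to treat $j=l$. Put $\delta=M_{R,1}(\C_1,\C_2)-1<m$. The case $\delta=0$ is trivial. Otherwise, take $\mu=n-\lceil\delta n/m\rceil$. Theorem~\ref{thm:linear}(a) gives $\Theta_\mu<1$. Since $\Theta_\mu$ is an integer, it is zero. Hence $K_{R,\mu}(\C_2^\perp,\C_1^\perp)=l$, and $M_{R,l}(\C_2^\perp,\C_1^\perp)\le\mu$.
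\end{IEEEproof}

\section{Optimal Security Performance of General Schemes}\label{sect:general}
\subsection{Upper Bound and Its Attainment}
Put
\[
\opt\triangleq s(m,w,\delta)/m=\big[\,w-\delta\max\{1,w/m\}\,\big]^+ .
\]
For $m\le w$, this is the value (\ref{eq:i3}).

\begin{theorem}\label{thm:general}
Let $q$, $m$ and $n$ be arbitrary.
\begin{itemize}
\item[(a)] Every $(t,\rho)$-correcting scheme satisfies $\Theta_\mu\le\opt$.
\item[(b)] If $\opt>0$ and $\mu\le\max\{m,n/2\}$, there is an explicit $(t,\rho)$-correcting scheme with $H(S)=\opt$ and leakage less than $2/(q-1)$.
\item[(c)] If $\opt>0$ and $a$ is an integer with $1\le a\le\mu/(\delta+1)$, there is a $(t,\rho)$-correcting scheme with $H(S)=\opt$ and leakage less than
\[
\frac am\binom{\delta+2}{2}+\log_q2+\frac{\mu n}{q^a}.
\]
\end{itemize}
\end{theorem}
Note that $\opt>0$ means $\delta<\min\{m,w\}$. In particular, $a=1$ is allowed in (c) whenever (b) does not apply.

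Both constructions use the following lemma. Write $B=[B_1,B_2]$, where $B_1$ has $\mu$ columns. For $\Pi\in\F_q^{\mu\times w}$, let $c_B(\Pi)$ be the nullity of the square matrix $B_1\T+\Pi B_2\T$.
\begin{lemma}\label{lma:mask}
Let $B$ have rank $\mu$.
\begin{itemize}
\item[(i)] Let $R$ be uniform on a set of $q^{m\mu-\eta}$ matrices of size $m\times\mu$, and let $X=[R,R\Pi+\Psi]$ with $\Pi$ and $\Psi$ fixed. Then $H(XB\T)\ge\mu-\eta/m-c_B(\Pi)$.
\item[(ii)] Let $\Pi$ be random, with $\Pi z$ uniform for every column vector $z\ne0$. Then $\Ex\,q^{c_B(\Pi)}<2$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
We have $XB\T=R(B_1\T+\Pi B_2\T)+\Psi B_2\T$. Each value of this matrix arises from at most $q^{mc_B(\Pi)}$ values of $R$, which gives (i).

For (ii), fix a column vector $y\ne0$. If $B_2\T y=0$, then $B_1\T y\ne0$, so $y$ is not in the kernel of $B_1\T+\Pi B_2\T$. Otherwise, $y$ is in the kernel with probability $q^{-\mu}$. The expected size of the kernel is therefore at most $1+(q^\mu-1)q^{-\mu}<2$.
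\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}(a)]
Let the wiretapper read the first $\mu$ columns of $X$, and fix their value. For each message that is still possible, choose one encoding consistent with this value. By Lemma~\ref{lma:distance}, the last $w$ columns of these encodings have pairwise differences of rank greater than $\delta$. By (F1), at most $q^{s(m,w,\delta)}$ messages are possible.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}(b)]
Put $p=\max\{m,\mu\}$, and let $S$ be uniform on $\G_{p-m+\delta}(p,w)$. The hypothesis on $\mu$ says that $p=m$ or $m<p\le w$. In both cases, $p-m+\delta<\min\{p,w\}$, and the code has dimension $s(m,w,\delta)$. Thus $H(S)=\opt$.

Let $J$ consist of the last $p-\mu$ columns of the $m\times m$ identity matrix. It is empty if $\mu\ge m$. Independently of $S$, choose $R\in\F_q^{m\times\mu}$ uniformly subject to $\rank[R,J]=m$. The source sends
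\begin{equation}\label{eq:scheme}
X=\big[\,R,\ [R,J]\,S\,\big].
\end{equation}

We first check error correction. Let $X$ and $X'$ come from $(R,S)$ and $(R',S')$ with $S\ne S'$. If a row vector $v$ satisfies $v(X-X')=0$, then $vR=vR'$, and hence $v[R,J](S-S')=0$. The map $v\mapsto v[R,J]$ is injective, and the left kernel of $S-S'$ has dimension less than $m-\delta$. So the same holds for the left kernel of $X-X'$, and $\rank(X-X')>\delta$.

We next bound the leakage. The fraction of matrices $R$ that are admissible is at least $\pi=\prod_{i\ge1}(1-q^{-i})$. We have $-\log_q\pi\le2/(q-1)$. For $q=2$ this follows from $\pi>1/4$, and for $q\ge3$ from
\[
-\ln\pi\le\sum_{i\ge1}\frac1{q^i-1}\le\frac q{(q-1)^2}\le\frac{2\ln q}{q-1}.
\]
Let $S_1$ consist of the first $\mu$ rows of $S$, and $S_2$ of the remaining rows. For fixed $S$, Lemma~\ref{lma:mask}(i) applies with $\Pi=S_1$, $\Psi=JS_2$ and $\eta\le2/(q-1)$. Since $m\ge2$ and $H(XB\T)\le\mu$, we obtain
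\[
I(S;XB\T)\le\frac1{q-1}+\Ex\,c_B(S_1).
\]
By (F3) with $j=1$, Lemma~\ref{lma:mask}(ii) applies to $S_1$. As $(q-1)c\le q^c-1$ for integers $c\ge0$, it gives $\Ex\,c_B(S_1)<1/(q-1)$.
\end{IEEEproof}

The scheme (\ref{eq:scheme}) can be decoded in polynomial time. Put $\mathcal{K}=\{u\in U:uA\T=0\}$, which has dimension at most $\rho$. The sink computes $A'$ with $uA\T A'-u\in\mathcal{K}$ for all $u$. It inserts $J$ after the $\mu$-th column of $YA'$, and inserts zeros at the same positions in the vectors of $\mathcal{K}$. These rows and vectors span a space $\mathcal{R}$ of dimension at most $m+\rho$.

For every $v$ with $vZ=0$, the space $\mathcal{R}$ contains $v[R,J][I_p,S]$. So it meets the row space of $[I_p,S]$ in dimension at least $m-t$. The subspace distance between the two spaces is then at most $p-m+\delta$, which is less than the minimum rank of the code containing $S$. Under this condition, the decoder of \cite{SKK2008} for lifted Gabidulin codes recovers $S$ from $\mathcal{R}$.

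For (c), the masking subspace is selected by a short seed, which is sent inside $X$. Seeded linear maps of this kind appear in \cite{GR2008}, and in universal secure network coding in \cite{MH2017}. We protect the seed by triangular blocks, as in the affine spaces of nonsingular matrices of \cite{dSP2013}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:general}(c)]
Choose matrices $\Pi_\sigma\in\F_q^{\mu\times w}$, for $\sigma\in\F_q^a$, independently and uniformly. For a fixed $B$ of rank $\mu$, Lemma~\ref{lma:mask}(ii) and Markov's inequality give
\[
\Pr\Big[\sum_\sigma c_B(\Pi_\sigma)\ge q^a\log_q2+\mu n\Big]<q^{-\mu n}.
\]
There are at most $q^{\mu n}$ matrices $B$. So we can fix a family such that, for all $B$ of rank $\mu$,
\begin{equation}\label{eq:family}
q^{-a}\sum_\sigma c_B(\Pi_\sigma)<\log_q2+\mu n/q^a .
\end{equation}

Let $S$ be uniform on $\G_\delta(m,w)$, and let $\sigma$ be uniform on $\F_q^a$ and independent of $S$. In the first $\delta+1$ rows of an $m\times\mu$ matrix, mark $a$ disjoint square blocks of order $\delta+1$. Choose $R$ uniformly subject to the condition that, for each $k$, its $k$-th block is upper triangular with all diagonal entries equal to $\sigma_k$. This fixes $a\binom{\delta+2}{2}$ entries. The source sends
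\[
X=[\,R,\ R\Pi_\sigma+S\,].
\]

Consider encodings $X$ and $X'$ of messages $S\ne S'$. If their seeds differ, then a block of $R-R'$ is triangular with nonzero diagonal. If their seeds agree, then $S-S'$ is obtained from $X-X'$ by a multiplication on the right. In both cases, $\rank(X-X')>\delta$.

Finally, $I(S;XB\T)\le\mu-H(XB\T|S,\sigma)$. The bound on the leakage follows from Lemma~\ref{lma:mask}(i) with $\eta=a\binom{\delta+2}{2}$, and from (\ref{eq:family}).
\end{IEEEproof}

\begin{corollary}\label{coro:rate}
Fix $q$ and $m>\delta$, and let $n\to\infty$ with $\mu/n\to\alpha<1$. The largest $\Theta_\mu/n$ among $(t,\rho)$-correcting schemes tends to $(1-\alpha)(1-\delta/m)$. This rate is achieved with leakage $O(\log n)$.
\end{corollary}
\begin{IEEEproof}
Use Theorem~\ref{thm:general}(a) and (b), and use (c) with $a=\lceil2\log_qn\rceil$ when $\mu>n/2$.
\end{IEEEproof}

\begin{example}\label{ex:large}
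Let $q=256$, $n=64$, $\mu=32$, $t=2$ and $\rho=0$. For $m=8$, Theorem~\ref{thm:linear}(a) shows that every $\F_{q^m}$-linear scheme correcting these errors reveals its whole message to some wiretapper. The scheme (\ref{eq:scheme}) corrects the same errors and carries $16$ packets, of which less than $2/255$ of a packet leaks. For $m=16$, the best $\F_q$-linear scheme has $\Theta_\mu=16$, while (\ref{eq:scheme}) carries $24$ packets with the same bound on the leakage.
\end{example}

\begin{example}\label{ex:binary}
Let $q=2$, $m=3$, $t=1$, $\rho=0$ and $\mu=5n/6$. By Proposition~\ref{prop:allq}, every $\F_2$-linear scheme correcting one error has $\Theta_\mu=0$. By Theorem~\ref{thm:general}(c), a nonlinear scheme has $\Theta_\mu\ge n/18-O(\log n)$.
\end{example}

\subsection{Perfect Secrecy}
The small leakage in Theorem~\ref{thm:general} cannot be removed. The reason is that perfect secrecy against $\mu$ packets implies perfect secrecy against $\mu$ time slots. Singleton-type bounds for linear pairs are studied in \cite{MM2018} and, for quantum codes, in \cite{Kim2026}. The following theorem does not assume linearity.

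\begin{theorem}\label{thm:perfect}
Let $m\le n$. Every perfectly secret $(t,\rho)$-correcting scheme satisfies
\[
H(S)\le[\,n-(\mu+\delta)n/m\,]^+ .
\]
If the right side is positive, an $\F_q$-linear scheme attains it.
\end{theorem}
\begin{IEEEproof}
Let $T\in\F_q^{m\times n}$ have rank at most $\mu$. Then $T=T'B$ for some $B\in\F_q^{\mu\times n}$, so $\tr(XT\T)$ is a function of $XB\T$. Hence it is independent of $S$.

Put $\mu'=\min\{\mu,m\}$. The above applies to every $T$ supported on the first $\mu'$ rows. So the Fourier transform of the conditional distribution of these rows of $X$, given $S$, does not depend on $S$. The rows are therefore independent of $S$.

Fix a value of these rows that has positive probability. Every message has an encoding consistent with it. By Lemma~\ref{lma:distance} and (F1), applied to the other $m-\mu'$ rows, there are at most $q^{s(m-\mu',n,\delta)}$ messages. This is the stated bound.

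If $\mu+\delta<m$, take $\C_1=\G_\delta(m,n)$ and $\C_2=\G_{m-\mu}(m,n)$. This pair is $\delta$-separated, and $\dim(\C_1/\C_2)=n(m-\mu-\delta)$. By (F3), $XB\T$ is uniform given $S$ for every $B$ of rank $\mu$. The scheme is therefore perfectly secret.
\end{IEEEproof}

\end{document}
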